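# A universal isotopy from minimal surfaces to proper null curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be any open Riemann surface and $n\ge3$. We construct one homotopy of the space of all conformal minimal immersions $M\to\mathbb R^n$, flat ones included, that makes every immersion proper at all positive times and ends with any prescribed flux. We deduce that the real parts of null curves form a strong deformation retract of this space, and that the inclusion of the proper immersions is a homotopy equivalence.

## 1. Introduction

Throughout, $M$ is a connected open Riemann surface of arbitrary topology and $n\ge 3$. Fix a nowhere vanishing holomorphic 1-form $\theta$ on $M$. Write $z\cdot w=\sum z_kw_k$ and $\mathbf A_*=\{z\in\mathbb C^n\setminus\{0\}: z\cdot z=0\}$.

A *null form* is a form $\omega=f\theta$ with $f\in\mathcal O(M,\mathbf A_*)$. It is *flat* if $f(M)$ spans a complex line, and *full* if $f(M)$ spans $\mathbb C^n$. The conformal minimal immersions $M\to\mathbb R^n$ are exactly the maps
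$$u=u(x_0)+\Re\int_{x_0}\omega, \tag{1}$$
where $\omega=2\partial u$ is a null form with vanishing real periods. We call $u$ flat or full if $\omega$ is. The imaginary periods define $\operatorname{Flux}(u)$, an element of $H=\operatorname{Hom}(H_1(M,\mathbb Z),\mathbb R^n)$. We give $H$ the topology of pointwise convergence.

The following spaces carry the compact-open topology:

- $\mathfrak M$ is the space of all conformal minimal immersions $M\to\mathbb R^n$.
- $\mathfrak M_*$ is the subspace of nonflat immersions.
- $\mathfrak P$ is the subspace of full immersions with $\max(u_1,u_2)\to+\infty$ at infinity in $M$. These are proper, hence complete.

For $\mathfrak X\subset\mathfrak M$ and $F\in H$, let $\mathfrak X^F$ be the set of elements of $\mathfrak X$ with flux $F$. Thus $\mathfrak M^0$ is the space of real parts of holomorphic null curves. It contains every flat immersion.

### Previous results

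Alarcón and Forstnerič [2] proved for $n=3$ that every $u\in\mathfrak M$ is isotopic to an element of $\mathfrak M^0$, and that a nonflat $u$ is isotopic to a complete immersion with prescribed flux. They asked whether $\mathfrak M^0\hookrightarrow\mathfrak M$ and $\mathfrak M_*^0\hookrightarrow\mathfrak M_*$ are weak or genuine homotopy equivalences. They also asked whether
$$\Theta:\mathfrak M\to\mathcal O(M,\mathbf A_*),\qquad \Theta(u)=2\partial u/\theta,$$
is a weak equivalence [2, Problems 8.1, 8.2]. The best later results known to me are these.

- Forstnerič and Lárusson [8] proved that $\mathfrak M^0_*\hookrightarrow\mathfrak M_*$ and $\Theta|_{\mathfrak M_*}$ are weak equivalences, and homotopy equivalences if $M$ has finite topology. They left open the case with flat immersions included, which is still listed as open in [11].
- Alarcón, Forstnerič and López [4] proved that $\mathfrak M_*\hookrightarrow\mathfrak M$ is bijective on path components.
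- Alarcón and Lárusson [5] proved a strong parametric h-principle, with flux control, for *complete nonflat* immersions and *compact* parameter spaces.
- Vrhovnik [11] proved that a *single* nonflat immersion is isotopic to a proper one with prescribed flux. She asked whether the inclusion of the proper nonflat immersions in $\mathfrak M_*$ is bijective on path components, or even a weak equivalence [11, Problem 1.5].
- Alarcón and Forstnerič [3] constructed compact families of proper minimal surfaces in $\mathbb R^3$ with varying complex structure. They posed approximation and the h-principle for proper families as open problems.

### New results

**Theorem A.** *There is a continuous map $\Phi:\mathfrak M\times H\times[0,1]\to\mathfrak M$ such that:*

1. *$\Phi(u,F,0)=u$;*
2. *$\Phi(u,F,t)\in\mathfrak P$ for every $t>0$;*
3. *$\Phi(u,F,1)$ has flux $F$;*
4. *$\Phi(u,0,t)\in\mathfrak M^0$ for all $t$ if $u\in\mathfrak M^0$.*

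A compact set in $M$ is *Runge* if its complement has no relatively compact component. A *Runge domain* is a connected, smoothly bounded, compact domain that is Runge.

**Theorem B.** *Let $P$ be a metrizable space, $Q\subset P$ a closed set, and $K\subset M$ a Runge domain. Let $u_p\in\mathfrak M_*$, $F_p\in H$ and $\epsilon(p)>0$ depend continuously on $p\in P$. Assume that $F_p=\operatorname{Flux}(u_p)$ for $p\in Q$, and that these homomorphisms agree on $H_1(K,\mathbb Z)$ for all $p$. Then there is a continuous family $\tilde u_p\in\mathfrak M_*$ with*
$$\tilde u_p=u_p\ \ (p\in Q),\qquad \tilde u_p\in\mathfrak P\ \ (p\notin Q),\qquad \operatorname{Flux}(\tilde u_p)=F_p,\qquad \|\tilde u_p-u_p\|_K<\epsilon(p).$$

Applied to $P\times[0,1]$ and $(P\times\{0\})\cup(Q\times[0,1])$, this is a strong h-principle of the type in [5], with "proper" in place of "complete" and without compactness of $P$.

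**Corollary C.**

- (a) *$\mathfrak M^0$ is a strong deformation retract of $\mathfrak M$, and $\mathfrak M_*^0$ is a strong deformation retract of $\mathfrak M_*$.*
- (b) *If $\mathfrak P\subset\mathfrak X\subset\mathfrak M$ and $F\in H$, the inclusions $\mathfrak X^F\hookrightarrow\mathfrak X\hookrightarrow\mathfrak M$ are homotopy equivalences.*
- (c) *$\Theta:\mathfrak M\to\mathcal O(M,\mathbf A_*)$ is a homotopy equivalence.*
- (d) *If $\mathfrak P\subset\mathfrak X\subset\mathfrak M_*$, then $\operatorname{Flux}:\mathfrak X\to H$ is a Hurewicz fibration.*

In (b), $\mathfrak X$ may be the space of proper, complete, nonflat or full immersions, or any intersection of these.

Three things are new: flat immersions are included, properness is achieved in the parametric h-principle, and the homotopy equivalences are genuine for surfaces of infinite topology. This answers the questions quoted from [2], [8] and [11], and the two from [3] when the complex structure is fixed. Our homotopies are continuous in the parameters. We do not treat smoothness in the parameters, injectivity, or varying complex structures.

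### Method and credits

We multiply null forms by holomorphic maps $M\to SO(n,\mathbb C)$. This reduces the choices to convex ones, which can be made over any metrizable space.

Period correction follows the period dominating sprays of [1]. Lemma 5 is an explicit form of Gromov's convex integration [9], used in this subject in [8]. The properness step follows the two-coordinate scheme of Alarcón and López [6]. As in [3], it uses boundary subdivisions independent of the parameter and the López–Ros deformation [10], which was made parametric in [5]. Flat immersions, where the complex period map is singular, are handled by a scaling argument in Section 5.

The only approximation theorem needed is the **Mergelyan–Bishop theorem** [7]: *a continuous function on a compact Runge set $S\subset M$ that is holomorphic in the interior of $S$ is a uniform limit on $S$ of functions in $\mathcal O(M)$.*

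## 2. Working over a metrizable space

Let $P$ be a metric space. A *family* depends continuously on $p\in P$, and we often omit the index $p$. A *tolerance* is a positive continuous function on $P$.

Suppose a property of $(p,\delta)$ persists when $\delta>0$ decreases, and holds near each point of $P$ for some constant $\delta$. A partition of unity then gives a tolerance $\delta(p)$ for which it holds. A tolerance on a closed subset of $P$ extends to $P$ by Tietze's theorem. In particular, finitely many strict inequalities on compact subsets of $M$, valid for a closed set of parameters, survive all changes smaller than a suitable tolerance. The word "close" is always meant in this sense.

**Lemma 1.** *Let $\Omega_p$ be nonempty convex subsets of a real topological vector space $\mathcal E$. Suppose $\{p:e\in\Omega_p\}$ is open for each $e\in\mathcal E$. Then there is a family $e_p\in\Omega_p$. If $0\in\Omega_p$ for all $p$ in a closed set $Z$, we may take $e_p=0$ on $Z$.*

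*Proof.* For each $q$ choose $e^q\in\Omega_q$ and a neighbourhood $U_q$ on which $e^q\in\Omega_p$. Take $e^q=0$ if $q\in Z$, and $U_q\cap Z=\emptyset$ otherwise. Combine the $e^q$ by a locally finite partition of unity. ∎

Consequently, *a continuous family of surjective real-linear maps $L_p:\mathcal E\to W$ with $\dim W<\infty$ has a family of linear right inverses.* Indeed, select $R_p$ with $\|L_pR_p-I\|<1$ and replace it by $R_p(L_pR_p)^{-1}$.

**Lemma 2.** *Let $\Psi_p:W\to W$ be a family of $C^1$ maps of a finite-dimensional normed space, and let $r$ be a tolerance. Suppose $|\Psi_p(0)|\le r(p)/2$ and $\|D\Psi_p(w)-I\|\le1/2$ for $|w|\le r(p)$. Then $\Psi_p$ has a unique zero $w(p)$ in this ball. It is continuous in $p$, and $w(p)=0$ if $\Psi_p(0)=0$.*

*Proof.* The map $w\mapsto w-\Psi_p(w)$ is a contraction of the ball. If $p_k\to p$, then $w(p_k)$ is bounded, and every limit point equals $w(p)$ by uniqueness. ∎

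**Lemma 3.** *Let $\phi_p(s,\tau)$ be a family of continuous maps from $[0,1]\times\mathbb R/\mathbb Z$ to a finite-dimensional space, with mean $\langle\phi_p\rangle(s)$ in $\tau$. For every tolerance $\epsilon$ there is a continuous $N:P\to(0,\infty)$ with*
$$\Big|\int_0^t\big(\phi_p(s,N(p)s)-\langle\phi_p\rangle(s)\big)\,ds\Big|<\epsilon(p)\qquad(0\le t\le 1).$$

*Proof.* Cut $[0,t]$ into intervals of length $1/N$ and a remainder. The integral is at most $2\varpi_p(1/N)+2\|\phi_p\|_\infty/N$, where $\varpi_p$ is the modulus of continuity in $s$. This bound is continuous in $p$ and decreases to $0$ as $N\to\infty$. So a small enough tolerance $1/N$ works. ∎

## 3. Deforming null forms

### Exhaustions

Every Runge domain $K_0$, for instance a disc, begins an exhaustion $K_0\Subset K_1\Subset\cdots$ of $M$ by Runge domains of the following kind. Each $K_{j+1}$ is a regular neighbourhood of a *core* $Y_j$. The core is either $K_j$, or $K_j\cup E$ for a smooth arc $E$ attached to $bK_j$ at its two ends. This is a standard handle decomposition of $M$ relative to $K_0$ with only 1-handles. We may slide the ends of $E$ along $bK_j$.

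The core deformation retracts onto a bouquet of piecewise smooth loops $C_1,\dots,C_l$, each containing an arc in $K_j$ that meets no other loop. The bouquet is Runge, and the loops form a basis of $H_1(K_{j+1},\mathbb Z)$. Fix a base point $x_0\in K_0$.

### Four settings

A *setting* consists of a complex subspace $\mathfrak g\subset\mathfrak{so}(n,\mathbb C)$ and a map $\Pi$, which is either the identity of $\mathbb C^n$ or $\Re$. Put
$$V=\operatorname{span}(\mathfrak g\,\mathbb C^n),\qquad W=\Pi V,\qquad G=\{g\in SO(n,\mathbb C):(g-I)\mathbb C^n\subset V\}.$$
Then $G$ is a closed group containing $\exp\mathfrak g$. Call a null form $\omega=f\theta$ *regular* if
$$\Pi\big(\operatorname{span}\{Xf(x):X\in\mathfrak g,\ x\in M\}\big)=W.$$

By the identity theorem, this span is unchanged if $x$ is restricted to a smooth arc $\gamma$. Write $C_0(\gamma,\mathfrak g)$ for the continuous maps $\gamma\to\mathfrak g$ vanishing at the endpoints. For regular $\omega$,
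$$C_0(\gamma,\mathfrak g)\ni\zeta\longmapsto\Pi\int_\gamma\zeta\omega\in W\quad\text{is surjective}, \tag{2}$$
since a real functional annihilating the image annihilates every $\Pi(Xf(x))$ with $x\in\gamma$.

For $v\ne0$ we have $\mathfrak{so}(n,\mathbb C)v=v^\perp$, the orthogonal space for the bilinear product. We use four settings.

**(S1)** $\mathfrak g=\mathfrak{so}(n,\mathbb C)$, $\Pi=I$, $W=\mathbb C^n$. Nonflat forms are regular, since two distinct hyperplanes span $\mathbb C^n$.

**(S2)** $\mathfrak g=\mathfrak{so}(n,\mathbb C)$, $\Pi=\Re$, $W=\mathbb R^n$. *Every* null form is regular, because
$$\Re(v^\perp)=\mathbb R^n\qquad(v\in\mathbf A_*). \tag{3}$$
Indeed, a real vector orthogonal to $\Re(v^\perp)$ lies in $\mathbb Cv$. It is therefore null, hence zero.

**(S3)** Fix $i\ne k$. Put $a=z_i-\mathrm iz_k$ and $c=-(z_i+\mathrm iz_k)$, and let $b\in\mathbb C^{n-2}$ consist of the other coordinates. Then $z\cdot z=b\cdot b-ac$. Take $\Pi=I$ and $\mathfrak g=\{X_y:y\in\mathbb C^{n-2}\}$, where $X_y(a,b,c)=(0,ay,2y\cdot b)$. Here $W=\{a=0\}$, and
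$$U(y):=\exp X_y:\ (a,b,c)\mapsto(a,\ b+ay,\ c+2y\cdot b+a\,y\cdot y).$$
A null form $(a,b,c)$ with $a\not\equiv0$ is flat exactly when $b/a$ is constant. Otherwise it is regular: a functional $\lambda\cdot b+\mu c$ annihilates the span only if $a\lambda+2\mu b\equiv0$, which forces $\mu=0$ and $\lambda=0$.

**(S4)** Fix $k\in\{1,2\}$. Take $\Pi=I$ and $\mathfrak g=\mathbb CJ$, where $e^{hJ}$ multiplies $z_k\pm\mathrm iz_3$ by $e^{\pm h}$ and fixes the other coordinates. Here $W=\operatorname{span}(e_k,e_3)$, and full forms are regular.

In (S1)–(S3), $\mathfrak g$ has a basis of elements with $X^3=0$. For $\mathfrak{so}(n,\mathbb C)$, choose it among the maps $v\mapsto(y\cdot v)e_k-v_ky$, where $y=e_i\pm\mathrm ie_j$ and $i,j,k$ are distinct.

A *deformation* replaces a family $\omega_p$ by $g_p\omega_p$, for a family $g_p\in\mathcal O(M,G)$. The new forms are again null forms. All deformations provided below can be taken arbitrarily close to $I$ on $K_0$. We always take them so close that regular, nonflat or full families stay so.

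**Passing to the limit.** In an inductive construction, let $g^j$ be the product of the deformations made before stage $j$. At the start of stage $j$, choose a tolerance $\epsilon_j\le\min(1,\epsilon_{j-1}/2)$. Make the deformations of this stage so close to $I$ on $K_j$ that $\|g^{j+1}-g^j\|_{K_j}<\epsilon_j/2$.

Then $g^j$ converges, uniformly in $p$ and locally uniformly on $M$, to a family $g_p\in\mathcal O(M,G)$ with $\|g-g^j\|_{K_j}<\epsilon_j$. Taking $\epsilon_j$ small, we keep in the limit any strict inequalities on $K_j$ obtained before stage $j$ on a closed set of parameters.

### Deformations along arcs

In the next two lemmas, $\Gamma$ is a finite union of disjoint smooth compact arcs. The sets $B_p\supset K_j$ are compact and depend continuously on $p$ in the Hausdorff metric. We assume:

- $B_p$ meets $\Gamma$ at most in endpoints;
- $S_p=B_p\cup\Gamma$ is Runge;
- either $Y_j\subset B_p$ for all $p$, or $E$ is one of the arcs of $\Gamma$.

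Elements of $C_0(\Gamma,\mathfrak g)$ are extended by zero to $B_p$. The family $\omega_p$ is regular, and $\epsilon$ is any tolerance.

**Lemma 4.** *In any setting, given a family $\xi_p\in C_0(\Gamma,\mathfrak g)$, there is a deformation $g_p$ such that:*

- (a) *$\|g_p-e^{\xi_p}\|_{S_p}<\epsilon(p)$;*
- (b) *$\Pi\int_Cg_p\omega_p=\Pi\int_Ce^{\xi_p}\omega_p$ for all loops $C\subset Y_j$;*
- (c) *$g_p=I$ whenever $\xi_p=0$.*

*Proof.* Consider $L_p\zeta=\big(\Pi\int_{C_i}\zeta e^{\xi_p}\omega_p\big)_i\in W^l$. Each $C_i$ has an arc of its own on which $\xi_p=0$. By (2), $L_p$ is surjective on continuous maps $\bigcup C_i\to\mathfrak g$. By Mergelyan–Bishop, it is surjective on $\mathcal O(M,\mathfrak g)$. Choose a family of right inverses $R_p:W^l\to\mathcal O(M,\mathfrak g)$.

For continuous $\eta:S_p\to\mathfrak g$, put
$$\Psi_{p,\eta}(w)=\Big(\Pi\int_{C_i}\big(e^{R_pw}e^{\eta}-e^{\xi_p}\big)\omega_p\Big)_i\in W^l.$$
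For $\eta=\xi_p$, this map has value $0$ and derivative $I$ at $w=0$. We can therefore choose first a tolerance $r$, and then a tolerance $\delta$, with the following property. Whenever $\|\eta-\xi_p\|_{S_p}<\delta(p)$, the map $\Psi_{p,\eta}$ satisfies the inequalities of Lemma 2, and $\|e^{R_pw}e^\eta-e^{\xi_p}\|_{S_p}<\epsilon(p)$ for $|w|\le r(p)$.

The sets $\{\eta\in\mathcal O(M,\mathfrak g):\|\eta-\xi_p\|_{S_p}<\delta(p)\}$ are convex, and nonempty by Mergelyan–Bishop. Lemma 1 selects a family $\eta_p$ in them with $\eta_p=0$ where $\xi_p=0$. Let $w(p)$ be the zero of $\Psi_{p,\eta_p}$ given by Lemma 2, and set $g_p=e^{R_pw(p)}e^{\eta_p}$. ∎

The next lemma realizes an infinitesimal deformation of any size, at the level of integrals.

**Lemma 5.** *In (S1)–(S3), given a family $\zeta_p\in C_0(\Gamma,\mathfrak g)$, there is a deformation $g_p$ such that:*

- (a) *$\|g_p-I\|_{B_p}<\epsilon(p)$, and $|\int_\gamma(g_p-I-\zeta_p)\omega_p|<\epsilon(p)$ for every subarc $\gamma\subset\Gamma$;*
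- (b) *$\Pi\int_Cg_p\omega_p=\Pi\int_C(I+\zeta_p)\omega_p$ for all loops $C\subset Y_j$;*
- (c) *$g_p=I$ whenever $\zeta_p=0$.*

*Proof.* Identify an arc of $\Gamma$ with $[0,1]$. By Lemma 4, it suffices to find on each arc a family $\xi_p\in C_0([0,1],\mathfrak g)$, vanishing when $\zeta_p$ does, such that
$$\Big|\int_0^t(e^{\xi_p}-I-\zeta_p)\omega_p\Big|<\frac{\epsilon}{4}\quad(0\le t\le1),\qquad \Pi\int_0^1(e^{\xi_p}-I-\zeta_p)\omega_p=0. \tag{4}$$

Let $X_i$ be a basis of $\mathfrak g$ with $X_i^3=0$. Choose continuous $\beta_i:\mathbb R/\mathbb Z\to\mathbb C$ with disjoint supports, $\int\beta_i=1$ and $\int\beta_i^2=0$. For example, use $(\beta+\mathrm i\tilde\beta)/(1+\mathrm i)$, where $\beta,\tilde\beta$ are disjointly supported translates of a real bump function of integral $1$.

Let $R_p$ be a family of right inverses of (2). For $w\in W$, write $\zeta_p+R_pw=\sum z_iX_i$ and set
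$$\xi_{p,w}(s)=\sum z_i(s)\beta_i(Ns)X_i.$$
Since the supports are disjoint,
$$e^{\xi_{p,w}}-I-\zeta_p-R_pw=\sum_i\Big(z_i\,(\beta_i(Ns)-1)X_i+\tfrac12z_i^2\,\beta_i(Ns)^2X_i^2\Big).$$
Let $\rho_p(w,t)$ be the integral over $[0,t]$ of this expression applied to $\omega_p$. It is a real polynomial in $w$ of degree at most two. Its coefficients are integrals as in Lemma 3, with mean zero.

Choose a tolerance $r$ such that $|\int_0^t(R_pw)\omega_p|<\epsilon/8$ for $|w|\le r$ and all $t$. By Lemma 3, choose $N=N(p)$ so that $|\rho_p|<\min(\epsilon/8,r/2)$ and $\|D_w\rho_p\|\le1/2$ for these $w$ and $t$. Lemma 2 solves $w+\Pi\rho_p(w,1)=0$. Then $\xi_p=\xi_{p,w(p)}$ satisfies (4). If $\zeta_p=0$, then $\rho_p(0,\cdot)=0$, so $w(p)=0$ and $\xi_p=0$. ∎

### Periods and general position

**Proposition 6.** *Let $\omega_p$ be a regular family in one of (S1)–(S3). Let $\varphi_p:H_1(M,\mathbb Z)\to W$ be a family of homomorphisms vanishing on $H_1(K_m,\mathbb Z)$. There is a deformation $g_p$, arbitrarily close to $I$ on $K_m$, such that*
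$$\Pi\int_C(g_p-I)\omega_p=\varphi_p(C)\quad\text{for all loops }C,$$
*and $g_p=I$ whenever $\varphi_p=0$.*

*Proof.* Start with $g^m=I$. Suppose $g^j$ satisfies the identity for loops in $K_j$. If $Y_j=K_j$, do nothing.

Otherwise, $H_1(K_{j+1},\mathbb Z)$ has one further generator $C\subset Y_j$, which runs once through $E$. Apply a family of right inverses of (2), for the arc $E$ and the forms $g^j\omega$, to the error $\varphi_p(C)-\Pi\int_C(g^j_p-I)\omega_p\in W$. This gives $\zeta_p\in C_0(E,\mathfrak g)$, which vanishes where the error does. Lemma 5 with $B_p=K_j$ and $\Gamma=E$ corrects the period on $C$ and keeps those on $K_j$. Pass to the limit. ∎

For a closed set $Q\subset P$, put $T_j=\{p:\operatorname{dist}(p,Q)\ge2^{-j}\}$. These closed sets increase to $P\setminus Q$.

**Proposition 7.** *Let $\omega_p$ be a regular family in (S1) or (S2), and let $Q\subset P$ be closed. There is a deformation, arbitrarily close to $I$ on $K_0$ and equal to $I$ for $p\in Q$, that preserves all periods $\Pi\int_C\omega_p$. For $p\notin Q$, it makes $\omega_p$ full in case (S1) and nonflat in case (S2).*

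*Proof.* At stage $j$, let $\omega$ denote the current family. Take disjoint small arcs $\sigma_1,\dots,\sigma_n$ in $\mathring K_{j+1}\setminus Y_j$, and a continuous function $\chi$ equal to $0$ on $Q$ and $1$ on $T_j$. Use right inverses of (2) to choose $\zeta$ with $\Pi\int_{\sigma_k}(I+\zeta)\omega=e_k$ for every $k$. Apply Lemma 5 to $\chi\zeta$ with $B_p=Y_j$. The new family has the same $\Pi$-periods on $K_{j+1}$, and
$$\Big|\Pi\int_{\sigma_k}\omega_p-e_k\Big|<\frac1n\qquad(p\in T_j,\ 1\le k\le n). \tag{5}$$
Restore the remaining $\Pi$-periods by Proposition 6 with $m=j+1$, keeping (5). Pass to the limit, keeping (5) for every $j$.

For $p\notin Q$, some stage provides $n$ linearly independent vectors $\Pi\int_{\sigma_k}\omega_p$. In (S1) they are independent over $\mathbb C$, which gives fullness. In (S2) they give nonflatness, since the real integrals of a flat form lie in a real 2-plane. ∎

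## 4. Properness

A *marking* of $bK_j$ divides each boundary circle into an even number, at least four, of closed arcs labelled alternately $1$ and $2$. Their endpoints are the *vertices*. Let $A_i$ be the union of the arcs labelled $i$. Markings do not depend on $p$.

**Lemma 8.** *Let $u_p\in\mathfrak M$ be a family of full immersions, and let $Q,T\subset P$ be disjoint closed sets. Let $m\le m'$ be continuous real functions on $P$. Suppose $bK_j$ has a marking with $u_{p,i}>m(p)$ on $A_i$ for $i=1,2$ and all $p$.*

*Then there are a marking $(A_1',A_2')$ of $bK_{j+1}$ and a deformation of $2\partial u_p$ as follows. The deformation preserves all periods, equals $I$ for $p\in Q$, and is arbitrarily close to $I$ on $K_j$. For $p\in T$, the new immersions $\tilde u_p$ given by (1) satisfy*
$$\max(\tilde u_{p,1},\tilde u_{p,2})>m(p)\ \text{ on }K_{j+1}\setminus\mathring K_j,\qquad \tilde u_{p,i}>m'(p)\ \text{ on }A_i'.$$

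*Proof.* Fix a continuous $\chi:P\to[0,1]$ equal to $0$ on $Q$ and $1$ on $T$. Write $L=K_{j+1}$ and $Y=Y_j$, and let $L'$ be $L$ with a thin outer collar added.

We keep the names $\omega$ and $u$ after each step. Steps 1–4 preserve the periods on $Y$, so (1) defines $u$ on $L'$ throughout. They are taken close enough to $I$ on $K_j$ to keep $u_i>m$ on $A_i$ for all $p$.

**Step 1: the handle.** Skip this step if $Y=K_j$. Otherwise, slide the ends of $E$ into the interiors of two different arcs labelled $1$. We arrange that $u_1>m$ on $E$ for $p\in T$.

Identify $E$ with $[0,1]$, write $\omega=f(s)\,ds$, and use (S1). We claim that for each fixed $p$ there is $\zeta\in C_0(E,\mathfrak g)$ with
$$\int_0^1\zeta f\,ds=0,\qquad u_1(t)+\Re\int_0^t(\zeta f)_1\,ds>m\quad(0\le t\le1). \tag{6}$$

By (3), there is a continuous $X_0:[0,1]\to\mathfrak g$ with $\Re(X_0f)_1\equiv1$. Since $u_1>m$ at both ends, there is a real $\psi\in C_c^\infty(0,1)$ with $u_1+\psi>m$. Then $\zeta^0=\psi'X_0$ satisfies the inequality in (6), and $v=\int\zeta^0f\,ds$ has $\Re v_1=0$.

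Adding an element of
$$\mathcal Z=\{\zeta\in C_0(E,\mathfrak g):\Re(\zeta f)_1\equiv0\}$$
does not affect the inequality. So it suffices to show that $\zeta\mapsto\int\zeta f\,ds$ maps $\mathcal Z$ onto $\{v\in\mathbb C^n:\Re v_1=0\}$.

Suppose $v\mapsto\Re(\lambda\cdot v)$ annihilates the image. Test it on $\phi\,\big(X-\Re(Xf)_1\,X_0\big)\in\mathcal Z$, with $X\in\mathfrak g$ and real $\phi\in C_c(0,1)$. This gives
$$\Re(\lambda\cdot Xf(s))=q(s)\,\Re(Xf(s))_1,\qquad q=\Re(\lambda\cdot X_0f).$$
Since $\mathfrak gf(s)=f(s)^\perp$, we get $\lambda-q(s)e_1\in\mathbb Cf(s)$. If $\lambda\notin\mathbb Re_1$, then $f([0,1])\subset\operatorname{span}_{\mathbb C}(\lambda,e_1)$, contradicting fullness. So $\lambda\in\mathbb Re_1$, and the claim follows.

To solve (6) continuously in $p$, take right inverses $R_p$ of (2). Apply Lemma 1 to the convex sets of those $\eta\in C_0(E,\mathfrak g)$ for which $\zeta=\eta-R_p\int_E\eta\,\omega_p$ satisfies the inequality in (6). Now apply Lemma 5 to $\chi\zeta$ with $B_p=K_j$ and $\Gamma=E$. The periods on $Y$ are unchanged, and $u_1>m$ on $E$ for $p\in T$.

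**Sectors.** Choose a continuous map $\iota:bL\times[0,2]\to L'$ with $\iota(x,1)=x$ that maps $bL\times(0,2]$ diffeomorphically onto $L'\setminus Y$. Its restriction to $bL\times\{0\}$ runs once along $bK_j$ and twice along $E$. We choose it so that the vertical segments over the vertices map to smooth arcs.

Every component of $bL\times\{0\}$ passes through a vertex, by the choice of the ends of $E$. So these vertical segments cut $bL\times[0,2]$ into rectangles. Give each rectangle coordinates $[-1,1]\times[0,2]$.

The image $\Omega$ of $[-1,1]\times[0,1]$ is a *sector*. It has a bottom in $Y$, two sides, and a top in $bL$. It has *type 1* if its bottom lies in $A_1\cup E$, and *type 2* if its bottom lies in $A_2$. Adjacent sectors have different types, and the sectors cover $L\setminus\mathring K_j$. Divide each top into its *middle half* $[-\frac12,\frac12]\times\{1\}$ and two closed *outer quarters*.

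**Step 2: sides and outer quarters.** We arrange that for $p\in T$ and every sector of type $i$,
$$u_i>m\text{ on its bottom and sides},\qquad u_i>m'\text{ on its outer quarters}. \tag{7}$$

Let $\gamma\cong[0,1]$ be a side, starting at a vertex. Let $\alpha$ be the union of the two outer quarters meeting its other end. Consider the following conditions on $\zeta\in C_0(\gamma,\mathfrak{so}(n,\mathbb C))$, for $i=1,2$ and all $t$:
$$u_i(t)+\Re\int_0^t(\zeta\omega)_i>m,\qquad \min_\alpha u_i+\Re\int_0^1(\zeta\omega)_i>m'.$$
They are convex in $\zeta$ and open in $p$. They can be satisfied: both $u_1$ and $u_2$ exceed $m$ at the vertex, and by (3) we can make $\Re(\zeta\omega)=\phi(s)(e_1+e_2)\,ds$ for a large bump function $\phi\ge0$ supported near $0$.

Select a family $\zeta$ by Lemma 1. Apply Lemma 5 to $\chi\zeta$, where $\Gamma$ is the union of the sides and $B_p$ is the union of $Y$ and all outer quarters. The set $B_p\cup\Gamma$ is Runge, because each sector opens to $M\setminus L$ through its middle half. This gives (7).

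**Step 3: sectors of type 1.** We use (S4) with $k=2$, so that $u_1$ does not change. By (7), there is a tolerance $\delta\le\frac12$ such that, in each sector $\Omega$ of type 1 and for $p\in T$,
$$u_1>m\ \text{ on }\Omega\setminus D_p,\qquad\text{where }D_p=[-1+\delta(p),1-\delta(p)]\times[\delta(p),1].$$
The disc $D_p$ contains the middle half. Join the corner $(-1,1)$ to the point $(0,1)\in D_p$ by a fixed smooth arc $\sigma$ whose interior lies in $(-1,0)\times(1,2)$.

We first find a family $h_p\in C_0(\sigma,\mathbb C)$ with
$$\Re\int_\sigma\big((e^{h_pJ}-I)\omega_p\big)_2>m'(p)-\min_\Omega u_{p,2}. \tag{8}$$
Identify $\sigma$ with $[0,1]$ and write $\omega_2\pm\mathrm i\omega_3=2f_\pm(s)\,ds$. Then $(e^{hJ}\omega)_2=(e^hf_++e^{-h}f_-)\,ds$, and $f_+\not\equiv0$ by fullness.

For $\nu=0,1,2$ and $z\in\mathbb C$, put
$$\varrho_\nu=e^{2\pi\mathrm i\nu/3},\qquad w_\nu(z)=1+2\big(|z|+\Re(z\bar\varrho_\nu)\big)\varrho_\nu.$$
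The number $w_\nu(z)$ lies on the ray $1+[0,\infty)\varrho_\nu$, so it avoids $(-\infty,0]$ and has modulus at least $\frac12$. Also $\frac13\sum_\nu w_\nu(z)=1+z$. Define a continuous function on $\mathbb C\times\mathbb R/\mathbb Z$ by
$$\mathsf h(z,\tau)=(1-e^{6\pi\mathrm i\tau})\operatorname{Log}w_\nu(z)\qquad\big(\tfrac\nu3\le\tau\le\tfrac{\nu+1}3\big).$$
Then $\mathsf h(0,\cdot)=0$. By the mean value property of holomorphic functions, the $\tau$-mean of $e^{\pm\mathsf h}$ is $\frac13\sum_\nu w_\nu^{\pm1}$. Thus $\langle e^{\mathsf h}\rangle=1+z$ and $|\langle e^{-\mathsf h}\rangle|\le2$.

Take $h(s)=\mathsf h\big(\kappa s(1-s)\overline{f_+(s)},\,Ns\big)$. After averaging in the second variable, $\Re\int_\sigma(e^{hJ}\omega)_2$ becomes at least
$$\kappa\int_0^1s(1-s)|f_+|^2\,ds-\int_0^1\big(|f_+|+2|f_-|\big)\,ds.$$
Choose a large continuous $\kappa(p)$, and then $N(p)$ by Lemma 3. This gives (8).

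Let $\Gamma$ be the union of the arcs $\sigma$. Let $B_p$ be the union of $Y$, the sectors of type 2, and the discs $D_p$. The set $B_p\cup\Gamma$ is Runge. Indeed, the U-shaped gap $\Omega\setminus D_p$ meets the region under $\sigma$ through its left arm, and opens to the outside through its right arm.

Apply Lemma 4 with $\xi_p=\chi(p)h_pJ$. The map $u$ changes arbitrarily little on the connected set formed by $Y$ and the sectors of type 2, so (7) persists for those sectors. For $p\in T$, the change in $u_2$ on $D_p$ is arbitrarily close to the left side of (8). To see this, integrate from $x_0$ through that connected set, then along $\sigma$, then inside $D_p$, using paths whose lengths are locally bounded in $p$. So $u_2>m'$ on $D_p$.

For $p\in T$, every sector $\Omega$ of type 1 now satisfies
$$\max(u_1,u_2)>m\text{ on }\Omega,\quad u_1>m'\text{ on the outer quarters},\quad u_2>m'\text{ on the middle half}. \tag{9}$$

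**Step 4: sectors of type 2.** Repeat Step 3 with the indices $1$ and $2$ exchanged. This uses only (7) for the sectors of type 2. The sectors of type 1 now lie in $B_p$, so (9) persists.

**Step 5: the remaining periods.** Restore all the original periods by Proposition 6 in (S1), with a deformation close to $I$ on $L$. Label the three parts of each top $1,2,1$ in type 1 and $2,1,2$ in type 2. This is a marking of $bL$, and the required inequalities hold. Every deformation used equals $I$ for $p\in Q$. ∎

**Proof of Theorem B.** Take $K_0=K$. Apply Propositions 6 and 7 in (S1) to $2\partial u_p$. We obtain a family $u^0_p$ with flux $F_p$ that is close to $u_p$ on $K$, equals $u_p$ for $p\in Q$, and is full for $p\notin Q$.

Choose any marking of $bK_0$, and argue inductively over the parameter space $P\setminus Q$. Given $u^j$ and a marking $(A_1,A_2)$ of $bK_j$, put
$$m_j(p)=\min_{i=1,2}\ \min_{A_i}u^j_{p,i}-1,\qquad m_j'=\max(m_j,\,j+1).$$
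Apply Lemma 8 with these functions and the disjoint closed subsets $\{0<\operatorname{dist}(p,Q)\le2^{-j-1}\}$ and $T_j$ of $P\setminus Q$. This produces $u^{j+1}$ and a marking of $bK_{j+1}$ for which $m_{j+1}>j$ on $T_j$. Hence, for $j\ge1$,
$$\max(u^{j+1}_{p,1},u^{j+1}_{p,2})>j-1\quad\text{on }K_{j+1}\setminus\mathring K_j\qquad(p\in T_{j-1}).$$

Pass to the limit, keeping these inequalities, fullness, and the approximation on $K$. For $p\notin Q$, the limit $\tilde u_p$ lies in $\mathfrak P$ and has flux $F_p$. Each deformation in the induction equals $I$ near $Q$, so it extends continuously by $I$ over $Q$. The convergence is uniform in $p$. Therefore $\tilde u_p$ is continuous on all of $P$ and equals $u_p$ on $Q$. ∎

## 5. Flat immersions

At a flat form the complex period map is not a submersion, so small period errors need not have small corrections by the method above. We therefore first correct the periods with no control on size. We then shrink the result by a constant linear map, which preserves exactness.

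**Lemma 9.** *Let $\omega_p$ be any family of null forms, and let $Q\subset P$ be closed. There is a family of null forms $\omega'_p$ that equals $\omega_p$ for $p\in Q$, is nonflat for $p\notin Q$, and is exact whenever $\omega_p$ is exact.*

*Proof.* Write $\omega_p=(a_p,b_p,c_p)$ in the coordinates of (S3), and let $P'=\{p\notin Q:a_p\not\equiv0\}$. This set is open. It suffices to make the family nonflat on $P'$, leaving it unchanged elsewhere and preserving exactness.

Indeed, perform this operation in turn for all ordered pairs $(i,k)$. The functionals $z_i-\mathrm iz_k$ have no common zero except the origin. So each $p\notin Q$ lies in $P'$ at some turn, and its form is nonflat from the last such turn on.

Let $d$ be a metric for the compact-open topology on $\mathbb C^n$-valued holomorphic forms. Put $\epsilon(p)=\min(1,\operatorname{dist}(p,P\setminus P'))$. We construct $\omega'$ over $P'$ with $d(\omega'_p,\omega_p)<\epsilon(p)$. It then extends continuously by $\omega$. From now on the parameter space is $P'$, and $Z\subset P'$ is the closed set where $\omega_p$ is flat.

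**The scaling.** Take disjoint closed discs $K_0$ and $\Delta$ in $M$. For $S\in\{K_0,\Delta\}$ and a holomorphic 1-form $\psi$, put
$$\mu_{S,p}(\psi)=\int_S\psi\wedge\bar a_p\Big/\int_Sa_p\wedge\bar a_p.$$
Let $\lambda_p=\mu_{K_0,p}(b_p)\in\mathbb C^{n-2}$. For $0\le s\le1$ define linear maps of $\mathbb C^n$ by
$$\mathsf D(s)(a,b,c)=(a,sb,s^2c),\qquad \mathsf D_p(s)=U(\lambda_p)\,\mathsf D(s)\,U(-\lambda_p).$$
They have three properties:

- For $s>0$, $\mathsf D_p(s)$ is invertible and preserves $\mathbf A_*$. So it preserves nonflatness and exactness. Also $\mathsf D_p(1)=I$.
- $\mathsf D_p(0)(a,b,c)$ depends only on $a$.
- If $p\in Z$, then $U(-\lambda_p)\omega_p=(a_p,0,0)$, so $\mathsf D_p(s)\omega_p=\omega_p$ for all $s$.

Hence
$$O=\Big\{p:\max_{0\le s\le1}d(\mathsf D_p(s)\omega_p,\omega_p)<\epsilon(p)\Big\}$$
is an open neighbourhood of $Z$. Choose a continuous $t:P'\to[0,4]$ equal to $4$ on $Z$ and $0$ outside $O$.

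**A nonflat family with the same periods.** For $h\in\mathcal O(M)$, let $\omega_p[h]=U(h,0,\dots,0)\,\omega_p$. Put $\ell_p=\mu_{\Delta,p}-\mu_{K_0,p}$. Since $\ell_p(a_p)=0$, the form $\omega_p[h]$ is nonflat if
$$\Re\,\ell_p(b_{p,1}+ha_p)>0. \tag{10}$$
On $P'\setminus Z$ there is a tolerance $\delta$ such that $\omega_p[h]$ is also nonflat if
$$\|h\|_{K_0}<\delta(p). \tag{11}$$
Both conditions are convex in $h$ and open in $p$. By Runge's theorem, (10) has solutions that are arbitrarily small on $K_0$: take $h$ near $0$ on $K_0$ and near a large positive constant on $\Delta$.

Lemma 1 gives a family $h^0_p$ on $P'$ satisfying (10), and a family $h^1_p$ on $P'\setminus Z$ satisfying (10) and (11). With $t=t(p)$, set
$$h_p=\begin{cases}0,&0\le t\le1,\\ (t-1)h_p^1,&1\le t\le2,\\ (3-t)h^1_p+(t-2)h^0_p,&2\le t\le3,\\ h^0_p,&3\le t\le4.\end{cases}$$
This is continuous on $P'$, because the closed set $\{t\le3\}$ misses $Z$. Every $\omega_p[h_p]$ is nonflat, by (11) if $t\le2$ and by (10) if $t\ge2$.

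The forms $\omega_p[h_p]$ are regular in (S3), and their periods differ from those of $\omega_p$ by vectors in $W=\{a=0\}$. Proposition 6 deforms them to nonflat null forms $\hat\omega_p$ with the same periods and the same $a$-component as $\omega_p$. Moreover, $\hat\omega_p=\omega_p$ where $t\le1$.

**Shrinking.** We have $\mathsf D_p(0)\hat\omega_p=\mathsf D_p(0)\omega_p$. So on the closed set $\{t\ge1\}\subset O$ there is a tolerance $s\le 1$ with
$$d\big(\mathsf D_p(s(p))\hat\omega_p,\ \omega_p\big)<\epsilon(p). \tag{12}$$
Extend it to a continuous $s:P'\to(0,1]$ equal to $1$ on $\{t=0\}$. Where $0<t<1$, we have $p\in O$ and $\hat\omega_p=\omega_p$, so (12) holds. Where $t=0$, the left side of (12) is zero. Thus $\omega'_p=\mathsf D_p(s(p))\hat\omega_p$ has all the required properties. ∎

**Proposition 10.** *There is a homotopy $\Sigma_t:\mathfrak M\to\mathfrak M$, $t\in[0,1]$, with $\Sigma_0=\mathrm{id}$, $\Sigma_t(\mathfrak M^0)\subset\mathfrak M^0$ for all $t$, and $\Sigma_t(\mathfrak M)\subset\mathfrak M_*$ for $t>0$.*

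*Proof.* Put $P=\mathfrak M\times[0,1]$, $Q=\mathfrak M\times\{0\}$ and $Q'=Q\cup(\mathfrak M^0\times[0,1])$. Let $K_0$ be a disc.

Apply Lemma 9 to $\omega_{(u,t)}=2\partial u$. The resulting forms have zero real periods on $Q'$, and they are exact and nonflat on $Q'\setminus Q$.

Every null form is regular in (S2). So Proposition 6 makes all real periods zero without changing the family on $Q'$. Proposition 7 in (S2), with the closed set $Q'$, then makes the family nonflat off $Q'$ as well. Integrate by (1), with initial value $u(x_0)$. ∎

## 6. Proofs of Theorem A and Corollary C

Fix a metric $d\le1$ on $\mathfrak M$. In applying Theorem B, we take $K$ to be a disc.

**Proof of Theorem A.** Apply Theorem B to $P=\mathfrak M_*\times H\times[0,1]$ and $Q=\mathfrak M_*\times H\times\{0\}$. We get a continuous map $\Lambda:P\to\mathfrak M_*$ with
$$\Lambda(v,F,0)=v,\qquad \Lambda(v,F,\tau)\in\mathfrak P\ \ (\tau>0),\qquad \operatorname{Flux}\Lambda(v,F,\tau)=(1-\tau)\operatorname{Flux}(v)+\tau F.$$
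On $\mathfrak M\times H\times(0,1]$, choose a tolerance $\tau_0\le1$ such that
$$d\big(\Lambda(\Sigma_tu,F,\tau),\Sigma_tu\big)<t\qquad\text{for }0\le\tau\le\tau_0(u,F,t).$$
Define $\Phi(u,F,0)=u$ and
$$\Phi(u,F,t)=\Lambda\big(\Sigma_tu,\ F,\ \max(\tau_0(u,F,t),\,2t-1)\big)\qquad(t>0).$$
The choice of $\tau_0$ gives continuity at $t=0$. Properties 1–3 follow from those of $\Lambda$. Property 4 follows from the flux formula and $\Sigma_t(\mathfrak M^0)\subset\mathfrak M^0$. ∎

**Proof of Corollary C.**

(a) Apply Theorem B to $P=\mathfrak M_*\times[0,1]$ and $Q=(\mathfrak M_*\times\{0\})\cup(\mathfrak M_*^0\times[0,1])$, with fluxes $(1-\tau)\operatorname{Flux}(v)$. This gives a strong deformation retraction $r_\tau$ of $\mathfrak M_*$ onto $\mathfrak M_*^0$.

For $u\in\mathfrak M$ and $0<s\le1$, put
$$e(u,s)=\max\Big\{\operatorname{dist}(u,\mathfrak M^0),\ \max_{s\le t\le1,\ 0\le\tau\le1}d(r_\tau\Sigma_tu,\Sigma_tu)\Big\}.$$
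This function is continuous, nonincreasing in $s$, and at most $1$. It vanishes for $u\in\mathfrak M^0$. For other $u$ it is at least $\operatorname{dist}(u,\mathfrak M^0)>0$, so there is a unique $s(u)\in(0,1]$ with $e(u,s(u))=s(u)$. Put $s(u)=0$ on $\mathfrak M^0$.

For $0<s_0\le1$, the numbers $s(u)-s_0$ and $e(u,s_0)-s_0$ have the same sign. Hence $s$ is continuous on $\mathfrak M$.

Now move $u\notin\mathfrak M^0$ first along $\tau\mapsto\Sigma_{\tau s(u)}u$ and then along $\tau\mapsto r_\tau\Sigma_{s(u)}u$. Keep $\mathfrak M^0$ fixed. The second path stays within distance $s(u)$ of its starting point, so this homotopy is continuous also at points of $\mathfrak M^0$. It is a strong deformation retraction onto $\mathfrak M^0$.

(b) The homotopy $\Phi(\cdot,0,t)$ maps each of $\mathfrak M$, $\mathfrak X$ and $\mathfrak X^0$ into itself, and at $t=1$ it maps $\mathfrak M$ into $\mathfrak X^0$. This proves (b) for $F=0$. In particular, $\mathfrak X\hookrightarrow\mathfrak M$ and $\mathfrak M_*\hookrightarrow\mathfrak M$ are homotopy equivalences.

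If $F\ne0$, then $\mathfrak X^F\subset\mathfrak M_*$. The homotopy $\Lambda(\cdot,F,\tau)$ maps $\mathfrak X^F$ into itself and deforms $\mathfrak M_*$ into $\mathfrak X^F$. So $\mathfrak X^F\hookrightarrow\mathfrak M$ is a homotopy equivalence, and therefore so is $\mathfrak X^F\hookrightarrow\mathfrak X$.

(c) Let $\mathcal N\cong\mathcal O(M,\mathbf A_*)$ be the space of null forms, and let $\mathcal N_{\mathbb R}$ consist of those with zero real periods. By (1), $\mathfrak M\cong\mathbb R^n\times\mathcal N_{\mathbb R}$, and $\Theta$ is the projection followed by the inclusion $\mathcal N_{\mathbb R}\hookrightarrow\mathcal N$. Apply Proposition 6 in (S2) to $P=\mathcal N\times[0,1]$, with $K_0$ a disc and $\varphi_{(\omega,t)}(C)=-t\,\Re\int_C\omega$. The result is a strong deformation retraction of $\mathcal N$ onto $\mathcal N_{\mathbb R}$.

(d) Let $\mathcal L$ be the metrizable space of pairs $(u,\gamma)$, where $u\in\mathfrak X$ and $\gamma$ is a path in $H$ starting at $\operatorname{Flux}(u)$. Apply Theorem B to $P=\mathcal L\times[0,1]$ and $Q=\mathcal L\times\{0\}$, with fluxes $\gamma(t)$. This gives a continuous path lifting function with values in $\mathfrak X$. The existence of such a function is equivalent to the homotopy lifting property for all spaces. ∎

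## References

1. A. Alarcón, F. Forstnerič, *Null curves and directed immersions of open Riemann surfaces*, Invent. Math. 196 (2014).
2. A. Alarcón, F. Forstnerič, *Every conformal minimal surface in $\mathbb R^3$ is isotopic to the real part of a holomorphic null curve*, J. reine angew. Math. 740 (2018); arXiv:1408.5315.
3. A. Alarcón, F. Forstnerič, *Families of proper minimal surfaces*, arXiv:2605.19883.
4. A. Alarcón, F. Forstnerič, F. J. López, *Every meromorphic function is the Gauss map of a conformal minimal surface*, J. Geom. Anal. 29 (2019); arXiv:1604.00514.
5. A. Alarcón, F. Lárusson, *A strong parametric h-principle for complete minimal surfaces*, J. Geom. Anal. (2025); arXiv:2106.03495.
6. A. Alarcón, F. J. López, *Minimal surfaces in $\mathbb R^3$ properly projecting into $\mathbb R^2$*, J. Differential Geom. 90 (2012).
7. E. Bishop, *Subalgebras of functions on a Riemann surface*, Pacific J. Math. 8 (1958).
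8. F. Forstnerič, F. Lárusson, *The parametric h-principle for minimal surfaces in $\mathbb R^n$ and null curves in $\mathbb C^n$*, Comm. Anal. Geom. 27 (2019); arXiv:1602.01529.
9. M. Gromov, *Convex integration of differential relations. I*, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).
10. F. J. López, A. Ros, *On embedded complete minimal surfaces of genus zero*, J. Differential Geom. 33 (1991).
11. T. Vrhovnik, *Every nonflat conformal minimal surface is homotopic to a proper one*, arXiv:2505.15352.
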